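# SHARP MOMENT AND DEVIATION BOUNDS FOR NONHOMOGENEOUS POLYMERASE CHAIN REACTIONS

Claude

*Autonomous unpublished manuscript*

We study the mean number of mutations in a uniform sample from a polymerase chain reaction, modeled by a nonhomogeneous Bernoulli branching process. First, we show that the Yule process is the worst case in the convex order among all deterministic efficiency sequences. This gives the best uniform bound of every convex moment of the centered population mean, and the optimal constants in the bias and variance estimates of Piau (2005). Second, we replace Chebyshev confidence intervals by explicit exponential ones. These hold for every initial population and sample size, and for efficiencies that depend arbitrarily on the past population sizes. A matching lower bound shows that their width has the right order jointly in the initial population, the sample size, the amplification and the confidence level.

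**Introduction.** Sun (1995) and Weiss and von Haeseler (1995) described the polymerase chain reaction (PCR) by a branching process with mutations, and Sun derived an estimator of the mutation rate in the infinite-population limit. Piau (2004, 2005) bounded the error caused by a finite initial population. His second paper treats nonhomogeneous reactions and deduces confidence intervals from two moments of the sample mean. For size-dependent efficiencies, such as the Michaelis–Menten kinetics of Schnell and Mendoza (1997), it treats the first moment only. We know of no later improvement of these bounds.

This paper determines their optimal constants, through a comparison that covers all convex functions at once. It then obtains deviation bounds of the optimal order, for deterministic and size-dependent efficiencies alike.

Several ingredients have antecedents. Piau (2006) compared population sizes with geometric laws through completely monotone functions. We compare the size and the total number of mutations jointly, through all convex functions. The representation of a uniform ancestral line as a mixture is due to Cheek and Johnston (2023); see also Igelbrink and Ischebeck (2023), and Harris, Johnston and Pardo (2023) for size biasing with discounting. Lemma 9 is a version of that device. The extremal law involves the limiting path length of random recursive trees; see Mahmoud (1991). Duffy, Meli and Shneer (2019) computed an analogous limiting variance for binary Yule trees. The deviation bounds use the exponential supermartingale method of Freedman (1975), together with negative association.

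Sections 1 and 2 give the model and the notation. Sections 3 and 4 deal with deterministic efficiencies, Section 5 with random ones and Section 6 with estimation. The proofs occupy Sections 7–12.

**1. Model of the reaction.** The population starts from $S_0\ge1$ founders in state $0$. During cycle $k$, every particle $x$ survives and, independently with probability $\lambda_k\in[0,1]$, produces one copy. The state of the copy is the state $s(x)$ of $x$ plus an independent increment distributed like $\xi$, where

$$\mu:=\mathbb E(\xi),\qquad \nu:=\mathbb V(\xi),\qquad v:=\nu+\mu^2\in(0,\infty).$$

Let $S_n$ be the size and $X_n$ the mean state of generation $n$, that is, of the population after $n$ cycles. Let $t$ be the mean state of $\ell$ particles drawn from it uniformly with replacement.

We speak of *random efficiencies* when each $\lambda_k$ is an arbitrary function of $S_0,\dots,S_{k-1}$ and of an independent environment. Deterministic and Michaelis–Menten efficiencies are special cases. Set

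$$\alpha_k:=\frac{\lambda_k}{1+\lambda_k},\qquad W_n:=\sum_{k=1}^n\alpha_k,\qquad \sigma^2:=\sum_{k=1}^n\big(\nu\alpha_k+\mu^2\alpha_k(1-\alpha_k)\big).$$

For deterministic efficiencies and $\ell\ge3$, the uniform upper bounds of Piau (2005, Proposition 20) have the form

$$\mathbb E(t)=\mu(W_n-V_n),\quad 0\le V_n\le C_1,\qquad \mathbb V(t)\le\sigma^2/\ell+(1-1/\ell)C_2 .$$

The constants compare as follows.

| | $C_1$ | $C_2$ |
|---|---|---|
| Piau (2005), $S_0=1$ | $3/2$ | $6v$ |
| Piau (2005), $S_0\ge2$ | $1/(S_0-1)$ | $2v/(S_0-1)$ |
| Optimal values, $S_0\ge1$ (Theorem B) | $1/S_0$ | $2v/(S_0+1)+\mu^2/S_0^2$ |

At risk $e^{-u}$, the width of a Chebyshev interval grows like $e^{u/2}$. Theorem D replaces it by a Gaussian term of order $\sqrt u$ and a remainder of order at most $u^2(1/\ell+1/S_0)$.

**2. Notation.** For integrable random vectors, $U\le_{\rm cx}U'$ means that $\mathbb E\varphi(U)\le\mathbb E\varphi(U')$ for every convex $\varphi$. It suffices to test smooth Lipschitz convex functions. This order is preserved by linear maps, independent sums and mixtures. Write $(N)_j:=N(N-1)\cdots(N-j+1)$, let $\psi$ be the digamma function, and set

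$$\gamma_k:=\prod_{j=1}^k(1-\alpha_j),\qquad d_k:=S_k-S_{k-1},\qquad p_k:=\frac{d_k}{S_k},\qquad P_n:=\sum_{k=1}^np_k .$$

Let $\mathcal S$ be the $\sigma$-algebra generated by the environment and the sizes. Given $\mathcal S$, the particles that replicate at cycle $k$ form a uniform subset of size $d_k$ of generation $k-1$, whatever happened before. We call this the process with *prescribed sizes*. When $d_k=1$ for every $k$, it is the *recursive forest*.

DEFINITION 1. Let $Q$ be the limit of the martingale $X_n-\mu P_n$ in the recursive forest. Let $\Gamma$ be an independent gamma variable of shape $S_0$ and scale $1$. Define

$$Y:=Q+\mu(\log\Gamma-\psi(S_0)).$$

Section 7 shows that $Q$ exists and computes its variance. Both $Q$ and $Y$ are centered and, since $\mathbb V(\log\Gamma)=\sum_{m\ge S_0}m^{-2}$,

$$\mathbb V(Q)=\frac{2v}{S_0+1}-\mu^2\sum_{m>S_0}\frac1{m^2},\qquad \mathbb V(Y)=\frac{2v}{S_0+1}+\frac{\mu^2}{S_0^2}.\tag{1}$$

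**3. Mean of the population.** The variable $Y$ describes the long-time fluctuation of the mean state of a Yule process. No deterministic efficiency sequence fluctuates more.

THEOREM A. *For every $S_0\ge1$, every $n$ and all deterministic efficiencies,*

$$X_n-\mathbb E(X_n)\le_{\rm cx}Y .$$

*Moreover, for every convex $\varphi:\mathbb R\to\mathbb R$,*

$$\sup_{n,(\lambda_k)}\mathbb E\,\varphi\big(X_n-\mathbb E(X_n)\big)=\mathbb E\,\varphi(Y).$$

**4. Moments of the sample.**

THEOREM B. *For deterministic efficiencies, $\mathbb E(t)=\mu(W_n-V_n)$, where $V_n$ does not depend on $\xi$ and $0\le V_n\le1/S_0$. If $\ell\ge1+2/S_0$, in particular if $\ell\ge3$,*

$$\mathbb V(t)\le\frac{\sigma^2}{\ell}+\Big(1-\frac1\ell\Big)\Big(\frac{2v}{S_0+1}+\frac{\mu^2}{S_0^2}\Big).$$

*For every $S_0$ and every law of $\xi$, neither $1/S_0$ nor the last factor can be replaced by a smaller number independent of $n$, $(\lambda_k)$ and $\ell$.*

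REMARK 2. We do not use the recursion for $\mathbb V(X_n)$ in Theorem E of Piau (2005). That recursion leaves out the variance of the conditional drift of $X_n$ and the covariance of this drift with $X_n$. For $\xi=1$, $S_0=1$ and $\lambda_1=\lambda_2=1/2$, it gives $270/2304$, whereas enumeration gives $\mathbb V(X_2)=295/2304$. Theorem B shows that the bounds quoted in Section 1 are nevertheless true.

**5. Random efficiencies.** We now condition on the sizes and center $t$ at $\mu P_n$. The quantity $P_n$ depends only on the ratios $S_k/S_{k-1}$, which real-time PCR aims to measure.

THEOREM C. *For random efficiencies and every $\ell\ge1$, one has $\mathbb E(t\mid\mathcal S)=\mu P_n$ and*

$$\mathbb V(t\mid\mathcal S)\le\frac1\ell\sum_{k=1}^n\big(\nu p_k+\mu^2p_k(1-p_k)\big)+\Big(1-\frac1\ell\Big)\mathbb V(Q).$$

*For the recursive forest, the difference between the two sides tends to $0$ as $n\to\infty$.*

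For deviations, we assume Bernstein's condition: for some $c>0$,

$$\mathbb E(e^{\theta\xi})\le1+\mu\theta+\frac{v\theta^2}{2(1-c|\theta|)},\qquad|\theta|<1/c.\tag{2}$$

DEFINITION 3. For $u>0$, let

$$\kappa:=\frac1{\ell\log(1+S_0/\ell)},\qquad\delta:=\min\Big\{1,\ \frac2\ell+8\kappa u\Big\},$$

$$r(u):=\sqrt{2uv\Big(\frac{P_n}\ell+\frac2{S_0}\Big)}+(c+\sqrt{2v})\,u\,\delta .$$

Note that $\kappa\le1/\ell+1/S_0$.

THEOREM D. *Assume* (2). *For random efficiencies and all $S_0$, $n$, $\ell$ and $u>0$,*

$$\mathbb P\big(|t-\mu P_n|>r(u)\mid\mathcal S\big)\le8e^{-u}.$$

The standard Laplace law satisfies (2) with $\mu=0$, $v=2$ and $c=1$. It shows that every term of $r(u)$ is needed.

THEOREM E. *There is an absolute constant $c_0>0$ such that, for the recursive forest with standard Laplace increments, and for all $S_0\ge1$, $\ell\ge1$, $n\ge S_0$ and $u\ge1$,*

$$\mathbb P\big(|t|\ge c_0\,r(u)\big)\ge c_0e^{-u}.$$

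Apply this at $u/2$ and use $r(u)\le4r(u/2)$. One sees that Theorem D fails with $c_0r(u)/5$ in place of $r(u)$ as soon as $u$ exceeds an absolute constant. In particular, when $\ell\ge S_0\ge u\ge1$, the remainder has order $u^2/S_0$, and the order $u/S_0$ familiar from Bernstein's inequality is impossible.

We do not know whether the conditional analogue of Theorem A, namely $X_n-\mu P_n\le_{\rm cx}Q$, holds for all prescribed sizes. Theorem C gives the corresponding inequality of variances.

**6. Intervals for the mutation rate.** Let $\xi$ be Poisson with unknown mean $\mu\le1$. Its moment $m_j$ is a polynomial in $\mu$ of degree $j$ with nonnegative coefficients, so $m_{j+1}=\mu(m_j+dm_j/d\mu)\le(j+1)m_j$. Hence (2) holds with $c=1$ and $v=\mu+\mu^2$, and $r(u)$ is concave in $\mu$. Therefore

$$\{\mu\in[0,1]:|t-\mu P_n|\le r(u)\}$$

is a confidence interval of level at least $1-8e^{-u}$. It remains valid if $S_0$ is replaced by a lower bound. The numerical constants in Theorem D are not optimized, and for small samples at moderate levels Chebyshev's inequality with Theorem B or C gives shorter intervals.

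The next result transfers Theorem D from the unbiased estimator $t/P_n$ to Sun's estimator $t/W_n$.

PROPOSITION 4. *For random efficiencies, $0\le\mathbb E(W_n-P_n)\le1/S_0$. With probability at least $1-2e^{-u}$,*

$$-2\sqrt{u/S_0}\le W_n-P_n\le2\sqrt{u/S_0}+(u+1)/S_0 .$$

*Consequently, under* (2), *with probability at least $1-10e^{-u}$,*

$$|t-\mu W_n|\le\sqrt{2uv\Big(\frac{W_n}\ell+\frac2{S_0}\Big)}+(c+3\sqrt v)u\delta+|\mu|\Big(2\sqrt{\frac u{S_0}}+\frac{u+1}{S_0}\Big).$$

**7. Ancestral lines—proofs.** In this section the sizes are prescribed. Number each generation in a uniform random order, independently. Cycle $k$ is then described by the parent map from generation $k$ to generation $k-1$, the indicators $\varepsilon_k(x)$ that $x$ is a new copy, and i.i.d. increments $\xi_k(x)$. These data are independent for different cycles, and their law is invariant under renumbering.

Let $\mathcal G_k$ be generated by the numbers of the sampled particles and the data of the cycles after $k$. Let $N_k(x)$ be the number of draws whose ancestor in generation $k$ is $x$, and let $f_k:=N_k/\ell$. Then $f_k$ is $\mathcal G_k$-measurable. For bounded $\mathcal G_k$-measurable weights $g_k(x)\ge0$, put

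$$M(g):=\sum_{k=1}^n\sum_xg_k(x)\big(\varepsilon_k(x)\xi_k(x)-\mu p_k\big),\qquad K(g):=\sum_{k=1}^np_k\sum_xg_k(x)^2 .$$

Read from $k=n$ down to $k=1$, the terms of $M(g)$ are martingale differences. Furthermore, $t-\mu P_n=M(f)$.

LEMMA 5. (i) *One has $\mathbb E(M(g)^2)\le v\,\mathbb E(K(g))$.*

(ii) *If* (2) *holds and $g\le\delta$, then for $h,w>0$,*

$$\mathbb P\big(|M(g)|>\sqrt{2wvh}+c\delta w,\ K(g)\le h\big)\le2e^{-w}.$$

PROOF. Part (i) holds because the $\varepsilon_k(x)$ have mean $p_k$ and nonpositive covariances.

For (ii), let $m_x:=\mathbb E(e^{\theta g_k(x)\xi_k(x)}\mid\mathcal G_k)$. By Maclaurin's inequality, the average of $\prod_{x\in I}m_x$ over the subsets $I$ of size $d_k$ is at most

$$\Big(S_k^{-1}\sum_xm_x\Big)^{d_k}\le\exp\Big(p_k\sum_x(m_x-1)\Big).$$

By (2) and successive conditioning,

$$\mathbb E\exp\Big(\theta M(g)-\frac{v\theta^2K(g)}{2(1-c\delta|\theta|)}\Big)\le1,\qquad c\delta|\theta|<1 .$$

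Markov's inequality concludes, since the infimum over $0<\theta<1/(c\delta)$ of $vh\theta/(2(1-c\delta\theta))+w/\theta$ is $\sqrt{2wvh}+c\delta w$. □

PROOF OF THEOREM C AND OF (1). We may discard the cycles with $d_k=0$. With $H_k:=\sum_xf_k(x)^2$, the conditional variance of the $k$th term of $M(f)$ is

$$\nu p_kH_k+\mu^2p_k(1-p_k)\frac{S_kH_k-1}{S_k-1}.$$

Let $\chi_k$ be the probability that two independent draws have the same ancestor in generation $k$. Then $\mathbb E(H_k)=1/\ell+(1-1/\ell)\chi_k$. Thus $\mathbb V(t)$ equals the first term in Theorem C plus $(1-1/\ell)$ times

$$\sum_{k=1}^n\Big(\nu p_k\chi_k+\mu^2p_k(1-p_k)\frac{S_k\chi_k-1}{S_k-1}\Big).\tag{3}$$

Letting $\ell\to\infty$ identifies (3) as $\mathbb V(X_n)$. Now $\chi_n=1/S_n$ and

$$1-\chi_{k-1}=(1-\chi_k)\Big(1-\frac{2d_k}{S_k(S_k-1)}\Big).$$

If $\chi_k\le2/(S_k+1)$, this gives

$$\chi_{k-1}\le\frac2{S_k+1}+\frac{2d_k}{S_k(S_k+1)}\le\frac2{S_{k-1}+1}.$$

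So the bound holds for every $k$, and the $k$th term of (3) is at most

$$d_k\Big(\frac{2\nu}{S_k(S_k+1)}+\frac{\mu^2S_{k-1}}{S_k^2(S_k+1)}\Big)\le\sum_{m=S_{k-1}+1}^{S_k}\Big(\frac{2\nu}{m(m+1)}+\frac{\mu^2(m-1)}{m^2(m+1)}\Big).$$

The last summand equals $2v/(m(m+1))-\mu^2/m^2$. Its sum over $m>S_0$ is the first expression in (1).

In the recursive forest, $1-\chi_k=(1+1/S_n)(S_k-1)/(S_k+1)$. By dominated convergence, (3) tends to that expression as $n\to\infty$. Since $X_n$ has conditional drift $\mu p_n$, the process $X_n-\mu P_n$ is a martingale bounded in $L^2$. It converges almost surely and in $L^2$, and (1) follows. □

**8. Convex order—proofs.**

8.1. *The Yule process.* Let each particle produce copies at rate $1$, with the same mutation rule. Write $S(\tau)$ and $X(\tau)$ for the size and the mean state at time $\tau$. The successive configurations form a recursive forest independent of $S(\cdot)$, and $e^{-\tau}S(\tau)$ converges to a gamma variable $\Gamma$ of shape $S_0$. We have $\sum_{S_0<m\le S}1/m=\log S-\psi(S_0+1)+o(1)$ and $\psi(S_0+1)=\psi(S_0)+1/S_0$. Hence

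$$X(\tau)-\mu\tau\to Y-\mu/S_0\qquad\text{a.s.}\tag{4}$$

Define commuting linear maps of $\mathbb R^2$ by $B_w(a,b):=(a,b+wa)$, and let $A:=B_\mu$. Then $e^{-\tau A}=e^{-\tau}B_{-\mu\tau}$, so

$$e^{-\tau A}\big(S(\tau),S(\tau)X(\tau)\big)\to\Gamma\cdot(1,Y-\mu/S_0).\tag{5}$$

Let $Z$ denote this limit for one founder. It is integrable, and $\mathbb E(Z)=(1,0)$ because $\mathbb E(\Gamma\log\Gamma)=\psi(2)$ in that case. For $S_0$ founders, the limit is a sum of $S_0$ independent copies of $Z$.

LEMMA 6. *Let $Z'$ be a copy of $Z$ and let $\varepsilon$ be Bernoulli of mean $\lambda$, with $Z$, $Z'$, $\varepsilon$ and $\xi$ independent. Then*

$$Z+\varepsilon B_\xi Z'\le_{\rm cx}(I+\lambda A)Z .$$

PROOF. Decomposing at the first birth shows that $Z$ has the law of $e^{-\tau A}(Z+B_\xi Z')$, with $\tau$ an independent standard exponential variable. Let $\varphi$ be smooth, Lipschitz and convex. Apply the identity $g(0)=\mathbb Eg(\tau)-\mathbb Eg'(\tau)$ to $g(w):=\varphi(e^{-wA}(Z+B_\xi Z'))$. This gives

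$$\mathbb E\varphi(Z+B_\xi Z')=\mathbb E\varphi(Z)+\mathbb E(\nabla\varphi(Z)\cdot AZ).$$

Since $\varphi$ lies above its tangent planes,

$$\mathbb E\varphi(Z+\varepsilon B_\xi Z')=\mathbb E\big(\varphi(Z)+\lambda\nabla\varphi(Z)\cdot AZ\big)\le\mathbb E\varphi(Z+\lambda AZ).\qquad\square$$

PROPOSITION 7. *For deterministic efficiencies,*

$$\gamma_nS_n\cdot(1,X_n-\mu W_n)\le_{\rm cx}\Gamma\cdot(1,Y-\mu/S_0).$$

*In particular, if $S_0=1$, then $\mathbb E(S_n^j)\le j!\,\mathbb E(S_n)^j$ for every integer $j\ge1$.*

PROOF. Let $\mathcal Z_k:=\sum_xB_{s(x)}Z_x$, where $x$ runs over generation $k$ and the $Z_x$ are copies of $Z$, independent of each other and of the process. Given generation $k-1$, $\mathcal Z_k$ is distributed as a sum over that generation of independent vectors $B_{s(x)}(Z_x+\varepsilon_xB_{\xi_x}Z'_x)$. By Lemma 6 and commutation,

$$\mathcal Z_k\le_{\rm cx}(I+\lambda_kA)\mathcal Z_{k-1}=(1+\lambda_k)B_{\mu\alpha_k}\mathcal Z_{k-1}.$$

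Iteration gives $\gamma_nB_{-\mu W_n}\mathcal Z_n\le_{\rm cx}\mathcal Z_0$, and $\mathcal Z_0$ has the law of the limit in (5). Given the process, $\mathcal Z_n$ has mean $S_n\cdot(1,X_n)$, so Jensen's inequality proves the first assertion. The second follows from the first coordinate, since $\mathbb E(S_n)=S_0/\gamma_n$. □

8.2. *Size biasing.* Let $\widehat{\mathbb P}$ have density $S_n/\mathbb E(S_n)$ with respect to $\mathbb P$. Let $\widehat\Gamma$ be gamma of shape $S_0+1$, independent of $Q$, and set

$$\widehat Y:=Q+\mu(\log\widehat\Gamma-\psi(S_0+1)).$$

By (1), $\mathbb V(\widehat Y)=2v/(S_0+1)$.

COROLLARY 8. *Under $\widehat{\mathbb P}$, the state of each draw has mean $\mu W_n$ and variance $\sigma^2$, and $X_n-\mu W_n\le_{\rm cx}\widehat Y$.*

PROOF. One has $\mathbb E\sum_xe^{i\theta s(x)}=S_0\prod_k(1+\lambda_k\mathbb Ee^{i\theta\xi})$. So the state of a draw has characteristic function $\prod_k(1-\alpha_k+\alpha_k\mathbb Ee^{i\theta\xi})$ under $\widehat{\mathbb P}$, which gives its two moments. Proposition 7, applied to the convex function $(a,b)\mapsto(b-wa)_+/S_0$, yields

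$$\widehat{\mathbb E}(X_n-\mu W_n-w)_+\le\mathbb E(\widehat Y-w)_+$$

for every real $w$. Both variables are centered, so this is the convex order. □

8.3. *Removing the bias.* For $y\ge0$, define $z_k\in(0,1]$ and new efficiencies by

$$z_0:=e^{-y},\qquad z_{k-1}=z_k(1-\lambda_k+\lambda_kz_k),\qquad\lambda_k(y):=\frac{\lambda_kz_k}{1-\lambda_k+\lambda_kz_k}.$$

Let $\alpha_k(y)$, $\gamma_k(y)$, $W_n(y)$, $\sigma^2(y)$ and $\widehat{\mathbb P}_y$ correspond to these efficiencies. The value $y=0$ gives the original ones. Let $\omega$ be exponential with mean $1/S_0$.

LEMMA 9. *The law $\mathbb P$ is the mixture of the laws $\widehat{\mathbb P}_\omega$. Moreover,*

$$\frac{d}{dy}\alpha_k(y)=-\alpha_k(y)(1-2\alpha_k(y))\gamma_k(y).\tag{6}$$

PROOF. The process $z_k^{S_k}/z_0^{S_0}$ is a martingale. Used as a density, it multiplies the odds of each replication at cycle $k$ by $z_k$, which produces the efficiencies $\lambda_k(y)$. Hence, for bounded $F$,

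$$\mathbb E(FS_nz_n^{S_n-1})=\widehat{\mathbb E}_y(F)\,\mathbb E(S_nz_n^{S_n-1})=\widehat{\mathbb E}_y(F)\,\frac{d(z_0^{S_0})}{dz_n}.$$

Integrating over $z_n\in(0,1)$ gives $\mathbb E(F)=\int_0^\infty\widehat{\mathbb E}_y(F)S_0e^{-S_0y}\,dy$.

Next, $d\log z_{k-1}=(1+\lambda_k(y))\,d\log z_k$, so $d\log z_k/dy=-\gamma_k(y)$. The derivative of $\alpha_k(y)=\lambda_kz_k/(1-\lambda_k+2\lambda_kz_k)$ with respect to $\log z_k$ is $\alpha_k(y)(1-2\alpha_k(y))$. This proves (6). □

Let $a(y):=-dW_n(y)/dy$. For any efficiencies, $\alpha_k\le1/2$ and $\sum_k\alpha_k\gamma_{k-1}=1-\gamma_n$. Therefore (6) gives $0\le a\le1$. By Corollary 8 and Lemma 9,

$$\mathbb E(t)=\mathbb E(X_n)=\mu\,\mathbb EW_n(\omega),\qquad 0\le V_n:=W_n-\mathbb EW_n(\omega)\le1/S_0.\tag{7}$$

PROOF OF THEOREM A. Put $G:=W_n(\omega)-\mathbb EW_n(\omega)$ and $G':=1/S_0-\omega-G$. Since $0\le a\le1$, both are centered nonincreasing functions of $\omega$. For smooth Lipschitz convex $\varphi$, Chebyshev's association inequality gives

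$$\mathbb E\varphi(G+G')\ge\mathbb E\varphi(G)+\mathbb E(\varphi'(G)G')\ge\mathbb E\varphi(G).$$

Take $\widehat Y$ independent of $\omega$. Corollary 8 under each $\widehat{\mathbb P}_y$, followed by this comparison, yields

$$X_n-\mathbb E(X_n)\le_{\rm cx}\widehat Y+\mu G\le_{\rm cx}\widehat Y+\mu(1/S_0-\omega).$$

The variable $e^{-\omega}$ is beta with parameters $(S_0,1)$, so $\widehat\Gamma e^{-\omega}$ is gamma of shape $S_0$. The right-hand side therefore has the law of $Y$.

For optimality, take $\lambda_k=\tau/n$. As $n\to\infty$, $W_n\to\tau$ and the rescaled geometric waiting times between births converge to exponential ones, so $X_n$ converges in law to $X(\tau)$. By (4), along a diagonal sequence, $X_n-\mu W_n$ converges in law to $Y-\mu/S_0$. This sequence is bounded in $L^2$ by (7) and the first part of the proof. Its means thus converge, and $X_n-\mathbb E(X_n)$ converges in law to $Y$. Subtracting an affine minorant from $\varphi$ and applying Fatou's lemma finishes the proof. With $\xi=1$, the same argument gives $V_n\to1/S_0$. □

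**9. Variance of the sample—proof.** We prove Theorem B. The assertion on the mean is (7). Optimality follows from the end of Section 8 and from $\mathbb V(t)\to\mathbb V(X_n)$ as $\ell\to\infty$.

Under $\widehat{\mathbb P}_y$, the covariance of two draws is the variance of $X_n$. Corollary 8 and Lemma 9 therefore give

$$\mathbb V(t)\le\frac{\mathbb E\sigma^2(\omega)}\ell+\Big(1-\frac1\ell\Big)\frac{2v}{S_0+1}+\mu^2\mathbb V(W_n(\omega)).\tag{8}$$

In the rest of this section, $\alpha_k$ and $\gamma_k$ are evaluated at $y$. Set $q:=1-a^2$. By (6), the Cauchy–Schwarz inequality and $\sum_k\alpha_k\gamma_k\le1$,

$$-\frac d{dy}\sigma^2(y)=\nu a+\mu^2\sum_k\alpha_k(1-2\alpha_k)^2\gamma_k\ge\mu^2a^2 .$$

Integrating against $e^{-S_0y}$ and using $S_0\ge1$, we get

$$\mathbb E\sigma^2(\omega)\le\sigma^2-\mu^2S_0^{-2}\big(1-\mathbb Eq(\omega)\big).\tag{9}$$

The covariance $C(y,y')$ of $\mathbf 1_{\omega>y}$ and $\mathbf 1_{\omega>y'}$ is nonnegative, and $\int_0^\infty C(y,y')\,dy'=ye^{-S_0y}$. Using $2a(y)a(y')\le a(y)^2+a(y')^2$, we obtain

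$$\mathbb V(W_n(\omega))=\iint a(y)a(y')C(y,y')\,dy\,dy'\le\int_0^\infty a(y)^2ye^{-S_0y}dy=\frac1{S_0^2}-\frac{\mathbb E(\omega q(\omega))}{S_0}.$$

To bound the last term, write

$$1-a=\gamma_n+\sum_k\gamma_{k-1}\alpha_k^2(3-2\alpha_k).$$

By (6), the functions $\gamma_k$, $3-2\alpha_k$ and $e^y\alpha_k$ are nondecreasing. So is $e^{2y}(1-a)$, that is, $a'\le2(1-a)$. Hence $q'\ge-4a(1-a)\ge-2q$, and

$$0=\int_0^\infty(yqe^{-S_0y})'\,dy\ge\int_0^\infty\big(1-(S_0+2)y\big)qe^{-S_0y}\,dy .$$

This says that $\mathbb E(\omega q(\omega))\ge\mathbb Eq(\omega)/(S_0+2)$. When $\ell\ge1+2/S_0$, it follows that

$$\mathbb V(W_n(\omega))\le S_0^{-2}\big(1-\mathbb Eq(\omega)/\ell\big).$$

Insert this and (9) into (8). The terms in $\mathbb Eq(\omega)$ cancel, and Theorem B follows. □

**10. Deviations—proofs.** We prove Theorem D. The sizes are prescribed, and we may assume $u\ge2$ because $8e^{-2}>1$. Write

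$$K(f)=\frac{P_n}\ell+J,\qquad J:=\ell^{-2}\sum_{k=1}^np_k\sum_x(N_k(x))_2 .$$

To apply Lemma 5, we must control $J$ and the weights $f_k(x)$ that exceed $\delta$.

10.1. *Independent families.* Regard draw $i$ as a mark of type $i$ placed on a particle. The *free model* is the Bernoulli process with $S_0$ founders and efficiencies $d_k/S_{k-1}$, in which every particle of generation $n$ receives each of the $\ell$ types of mark independently with probability $1/S_n$. The numbers $S_k$ and $p_k$ keep their prescribed values, so $S_k$ is now the expected size of generation $k$. Let $N_k(x)$ count the marks on the descendants of $x$, define $J$ as above, and write $\mathbb E^\circ$ for expectation in this model.

LEMMA 10. *Let $U$ be a nonnegative linear combination of the sums $\sum_x(N_k(x))_j$, with $0\le k\le n$ and $j\ge1$. For nondecreasing convex $\varphi$, one has $\mathbb E\varphi(U)\le\mathbb E^\circ\varphi(U)$.*

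PROOF. We use two published facts. A uniform random permutation of a fixed vector is negatively associated [Joag-Dev and Proschan (1983)]. The expectation of a supermodular function of a negatively associated vector does not decrease when the coordinates are made independent with the same marginals [Christofides and Vaggelatou (2004)].

Label each potential particle by its founder and the set of cycles at which its lineage passes to a copy. Introduce an indicator for each potential replication and each potential mark. The indicator that a particle exists is a product of replication indicators. The sum $\sum_x(N_k(x))_j$ counts ordered $j$-tuples of distinct marks with a common ancestor in generation $k$. Hence $U$ is a polynomial in the indicators with nonnegative coefficients, and $\varphi(U)$ is supermodular. Indicators attached to nonexistent particles have no effect.

Replace each of the $\ell$ draws by independent marks. Then replace cycles $n,n-1,\dots,1$, in this order, by independent replications. At each step, condition on the other variables not yet replaced and integrate out those already replaced. Both operations preserve supermodularity. The relevant remaining variables indicate a uniform subset of fixed size, so the two facts apply. □

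In the free model, let $D$ be the number of descendants in generation $n$ of a particle of generation $k$. Proposition 7 gives $\mathbb E^\circ(D^j)\le j!(S_n/S_k)^j$. Given $D$, the number of marks on these descendants is binomial with parameters $\ell D$ and $1/S_n$. In the free model, and therefore in both models,

$$\mathbb E\sum_x(N_k(x))_j\le j!\,\ell^jS_k^{1-j}.\tag{10}$$

Let $w:=\sqrt{1+S_0/\ell}$, so that $(w-1)\ell/S_k\le1/2$. The expansion $(N)_2w^{N-2}=\sum_{j\ge0}(w-1)^j(N)_{j+2}/j!$ gives

$$\mathbb E\sum_x(N_k(x))_2\,w^{N_k(x)-2}\le\frac{\ell^2}{S_k}\sum_{j\ge0}\frac{(j+1)(j+2)}{2^j}=\frac{16\ell^2}{S_k}.$$

If $\delta<1$, then $N>\ell\delta$ implies $w^{N-2}>e^{4u}$. In that case, in both models,

$$\ell^{-2}\,\mathbb E\sum_x(N_k(x))_2\mathbf 1_{N_k(x)>\ell\delta}\le16e^{-4u}/S_k.\tag{11}$$

10.2. *The variance term.*

LEMMA 11. *Let $h:=(\sqrt{2/S_0}+\delta\sqrt u)^2$ and $\epsilon:=1/(S_0u)$. For prescribed sizes,*

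$$\mathbb P(J>h+\epsilon)\le e^{-u}+u(64u+2)e^{-4u}.$$

PROOF. Let $\pi$ range over the ordered pairs of distinct marks that descend from the same founder. Let $k(\pi)$ be the last generation in which the two marks have a common ancestor. Then $J=\ell^{-2}\sum_\pi P_{k(\pi)}$. Since $P_k\le\log(S_k/S_0)$, (10) with $j=2$ gives, in both models, for $b\ge0$ and $j\ge1$,

$$\ell^{-2}\,\mathbb E\#\{\pi:P_{k(\pi)}>b\}\le\frac{2e^{-b}}{S_0},\qquad\ell^{-2}\,\mathbb E\sum_\pi P_{k(\pi)}^j\le\frac{2\,j!}{S_0}.\tag{12}$$

Define $\theta$ by $\theta\delta^2=\delta\sqrt{u/h}$, a number in $(0,1)$. Then

$$\frac2{S_0}\,\frac\theta{1-\theta\delta^2}=\theta h-u.\tag{13}$$

Suppose first that $\delta=1$. For prescribed sizes there are at most $\ell^2$ pairs, so Jensen's inequality and (12) give $\mathbb E(J^j)\le2\,j!/S_0$. By (13), $\mathbb E(e^{\theta J})\le e^{\theta h-u}$, which suffices.

Suppose now that $\delta<1$, and consider the free model. Write $J=J'+J''$, where $J'$ is the contribution of the founders whose families carry at most $\ell\delta$ marks. By Jensen's inequality, the $j$th power of the contribution of such a family is at most $\delta^{2j-2}\ell^{-2}\sum_\pi P_{k(\pi)}^j$, the sum running over its pairs. The families are independent, so (12) and (13) give

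$$\log\mathbb E^\circ(e^{\theta J'})\le\frac2{S_0}\sum_{j\ge1}\theta^j\delta^{2j-2}=\theta h-u .$$

For the other families, use $P_{k(\pi)}\le4u+(P_{k(\pi)}-4u)_+$. By (11) with $k=0$ and by (12),

$$\mathbb E^\circ(J'')\le(64u+2)e^{-4u}/S_0 .$$

The function $\varphi(b):=(b-h+1/\theta)_+/(\epsilon+1/\theta)$ is nondecreasing and convex, and it is at least $1$ for $b\ge h+\epsilon$. It also satisfies $\varphi(J'+J'')\le e^{\theta(J'-h)}+J''/\epsilon$. Lemma 10 gives $\mathbb P(J>h+\epsilon)\le\mathbb E^\circ\varphi(J)$, and the claim follows. □

10.3. *Proof of Theorem D.* Split $f=g+g'$, with $g:=f\mathbf 1_{f\le\delta}$. If $\delta=1$, then $g'=0$. Otherwise, use (11), the bound $N^2\le2(N)_2$ for $N\ge2$, and

$$\sum_kp_k/S_k\le\sum_k(1/S_{k-1}-1/S_k)\le1/S_0 .$$

These give $\mathbb EK(g')\le32e^{-4u}/S_0$. By Lemma 5(i), outside an event of probability at most $128ue^{-4u}$,

$$|M(g')|\le\tfrac12\sqrt{v/(S_0u)}.$$

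Let $\Sigma:=P_n/\ell+2/S_0$. Apply Lemma 5(ii) with $w=u-1$. Outside the event of Lemma 11 and a further event of probability at most $2e^{1-u}$,

$$|M(g)|\le\sqrt{2(u-1)v(P_n/\ell+h+\epsilon)}+c\delta u\le\sqrt{(2u-1)v\Sigma}+(c+\sqrt{2v})\delta u .$$

The second inequality uses $\sqrt{P_n/\ell+h+\epsilon}\le\sqrt{\Sigma+\epsilon}+\delta\sqrt u$ and $\epsilon\le\Sigma/(2u)$. Finally,

$$\sqrt{2uv\Sigma}-\sqrt{(2u-1)v\Sigma}\ge\sqrt{v\Sigma/(8u)}\ge\tfrac12\sqrt{v/(S_0u)} .$$

Hence $|M(f)|\le r(u)$ outside an event of probability at most

$$\big(2e+1+(64u^2+130u)e^{-3u}\big)e^{-u}.$$

The first factor decreases for $u\ge2$ and is less than $8$ at $u=2$. □

**11. Lower bound—proof.** We prove Theorem E. In the recursive forest, $t=\sum_kF_k\xi_k$, where $F_k$ is the fraction of the sample that descends from the $k$th copy. The vector $F$ is independent of the increments. Put $\delta':=\min\{1,\kappa u\}$. Up to an absolute factor, $r(u)$ is at most the largest of

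$$\sqrt{uP_n/\ell},\qquad\sqrt{u/S_0},\qquad u/\ell,\qquad u\delta' .$$

It suffices to prove the assertion for each of these four quantities.

A Laplace variable has the law of $g\sqrt{2E}$, with $g$ standard normal and $E$ an independent standard exponential variable. So $t$ has the law of $g(2\sum_kF_k^2E_k)^{1/2}$. The Paley–Zygmund inequality for this sum, and the symmetry of the increments, give respectively

$$\mathbb P(|t|\ge\sqrt u\,\|F\|_2\mid F)\ge\tfrac18\mathbb P(|g|\ge\sqrt u),\qquad\mathbb P(|t|\ge\tfrac u2\|F\|_\infty\mid F)\ge\tfrac12e^{-u/2}.\tag{14}$$

The first lower bound is at least an absolute multiple of $e^{-u}$.

*The first quantity.* One has $\|F\|_2^2\ge\ell^{-1}\sum_kF_k$. By Theorem C with $\xi=1$, the sum $\sum_kF_k$ has mean $P_n\ge1/2$ and variance at most $P_n+1$. By the Paley–Zygmund inequality, it is at least $P_n/2$ with probability at least $1/28$. Now apply (14).

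*The second and third quantities.* The sum $\sum_{k\le S_0}F_k$ is at least the fraction of draws whose ancestor in generation $S_0$ is not a founder. That fraction lies in $[0,1]$ and has mean $1/2$, so it is at least $1/4$ with probability at least $1/3$. On this event, $\|F\|_2^2\ge1/(16S_0)$ and $\|F\|_\infty\ge1/\ell$. Apply (14) again.

*The fourth quantity.* Let $j:=\lfloor\ell\delta'/16\rfloor$. If $j=0$, the third case applies. Otherwise $j/\ell\ge\delta'/32$, and by (14) it suffices to show that

$$\mathbb P(\ell F_1\ge j)\ge\tfrac12e^{-u/2}.\tag{15}$$

By Pólya's urn, the final family sizes of the $S_0+1$ particles of generation $1$ form a uniform composition of $S_n\ge2S_0$. For $0<q\le1/4$, the family of the first copy therefore has at least $qS_n$ members with probability

$$\prod_{i=1}^{S_0}\Big(1-\frac{\lceil qS_n\rceil-1}{S_n-i}\Big)\ge(1-2q)^{S_0}\ge e^{-4qS_0}.$$

Thus $\mathbb P(\ell F_1\ge j)\ge e^{-4qS_0}\,\mathbb P(\mathrm{Bin}(\ell,q)\ge j)$.

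If $\ell>S_0$, take $q:=\delta'/16$. Then $\kappa\le2/S_0$, so $4qS_0\le u/2$. A binomial variable is at least the integer part of its mean with probability at least $1/2$. This gives (15).

If $\ell\le S_0$, take $q:=j/(4(\ell+S_0))$ and let $L:=\log(1+S_0/\ell)\ge\log2$. Form $j$ disjoint groups of at least $\ell/(2j)$ trials. Each group contains a success with probability at least $q\ell/(4j)=e^{-L}/16$. Since $4qS_0\le j$ and $jL\le u/16$,

$$\mathbb P(\ell F_1\ge j)\ge(16e)^{-j}e^{-jL}\ge e^{-7jL}\ge e^{-u/2}.\qquad\square$$

**12. Sun's estimator—proof.** We prove Proposition 4, conditionally on the environment. Write $\mathbb E_{k-1}$ for expectation given the first $k-1$ cycles, and set

$$p_k^*:=(1+1/S_{k-1})p_k=p_k+1/S_{k-1}-1/S_k .$$

Apply (7) to a single cycle with $\xi=1$ and $S_{k-1}$ founders. By (6), $e^{-y}\alpha_k\le\alpha_k(y)\le\alpha_k$, so

$$\mathbb E_{k-1}(p_k)\le\alpha_k\le\mathbb E_{k-1}(p_k^*).$$

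Let $M:=\sum_k(p_k-\mathbb E_{k-1}p_k)$, and define $M^*$ likewise from $p_k^*$. Then

$$-M\le W_n-P_n\le1/S_0-M^*,$$

which gives the assertion on the mean.

Given the past, both $p_k$ and $p_k^*$ are functions of $S_k$ whose increment from $m$ to $m+1$ lies in $[0,1/m]$, for $m\ge S_{k-1}$. Reveal the replications one particle at a time. Each martingale difference of $M$ or $M^*$ then has the form $(\varepsilon-\lambda)\Delta$. Here $\varepsilon$ is Bernoulli of mean $\lambda$, $\Delta\in[0,1/m]$ is predictable, and $m$ is $S_0$ plus the number of copies revealed so far. For $\theta>-S_0$, let

$$\Phi(m):=\prod_{j\ge m}\frac{e^{\theta/j}}{1+\theta/j}\ge1 .$$

The function $e^w/(1+w)$ increases as $w>-1$ moves away from $0$. Hence $e^{\theta\Delta}\Phi(m+1)\le(1+\theta\Delta)\Phi(m)$, and

$$\mathbb E\big(e^{\theta(\varepsilon-\lambda)\Delta}\Phi(m+\varepsilon)\big)\le e^{-\lambda\theta\Delta}(1+\lambda\theta\Delta)\Phi(m)\le\Phi(m).$$

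The logarithmic Laplace transforms of $M$ and $M^*$ are therefore at most

$$\log\Phi(S_0)\le\frac{\theta^2}{S_0-\max(-\theta,0)},$$

where we used $\sum_{j\ge S_0}j^{-2}\le2/S_0$. By Chernoff's bound, each of the events $M>2\sqrt{u/S_0}$ and $-M^*>2\sqrt{u/S_0}+u/S_0$ has probability at most $e^{-u}$. This proves the second assertion. Outside the first of these events,

$$\sqrt{P_n/\ell+2/S_0}\le\sqrt{W_n/\ell+2/S_0}+\sqrt{u/2}\,/\ell .$$

Since $1/\ell\le\delta$, Theorem D yields the last assertion. □
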